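\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{A Short Proof for Contagious Sets\\ in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $r\ge2$, and let activity spread in a graph $G$ by the rule that a vertex with $r$ active neighbors becomes active. Let $m(G,r)$ be the least number of initially active vertices from which activity reaches all of $G$. Feige, Krivelevich and Reichman proved that the random graph $G\sim G(n,d/n)$ with $1\ll d\ll(n\log\log n/\log^2n)^{(r-1)/r}$ satisfies
$$m(G,r)=\Theta\left(\frac{n}{d^{\frac r{r-1}}\log d}\right)$$
with high probability. We give a short, self-contained proof that treats all $r$ at once. It grows one path greedily, with restarts, and its only tail bounds are the inequalities of Markov and Chebyshev. The same proof covers a range of degrees left open by those authors, and recovers the order of the threshold for $m(G,r)=r$.
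\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $r\ge2$ be an integer. The process of \emph{$r$-neighbor bootstrap percolation} starts from a set $A_0\subseteq V$ of active vertices, the \emph{seeds}. An active vertex stays active, and any other vertex turns active once at least $r$ of its neighbors are. We write $\langle A_0\rangle$ for the set of vertices that are eventually active.

\begin{definition}
A set $A_0$ with $\langle A_0\rangle=V$ is \emph{contagious}. We denote by $m(G,r)$ the size of a smallest contagious set of $G$.
\end{definition}

This note concerns $m(G,r)$ for the binomial random graph $G(n,p)$. Its order of magnitude was found by Feige, Krivelevich and Reichman \cite{FKR}, who showed that well chosen seeds beat random seeds by a factor logarithmic in the average degree. Our aim is a simpler proof of their theorem.

\subsection{Our results}

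Throughout, $r\ge2$ is fixed, $p=d/n$, and
$$T:=\frac{n}{d^{\frac r{r-1}}},\qquad\mbox{so that}\qquad np^r=T^{-(r-1)}.$$
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$, and $f\ll g$ means $f/g\to0$.

\begin{theorem}[{\cite[Theorem 1.1]{FKR}}]\label{thm:FKR}
If $1\ll d\ll\left(\frac{n\log\log n}{\log^2n}\right)^{\frac{r-1}r}$ and $G\sim G(n,p)$, then w.h.p.\ $m(G,r)=\Theta(T/\log d)$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
There is a constant $C=C(r)$ such that if $1\ll d\le n^{\frac{r-1}r}$ and $G\sim G(n,p)$, then w.h.p.
$$\frac{T}{400\ln d}<m(G,r)\le r+\frac{CT}{\ln d}.$$
\end{theorem}

In the range of Theorem~\ref{thm:FKR} we have $T\gg\log^2n/\log\log n$, hence $T/\ln d\to\infty$. So Theorem~\ref{thm:FKR} follows. More generally, Theorem~\ref{thm:main} gives $m(G,r)=\Theta(T/\log d)$ whenever $1\ll d=O\big((n/\log n)^{(r-1)/r}\big)$. For $r=2$, this extension is posed as a problem in the concluding section of \cite{FKR}. As in \cite{FKR}, the upper bound comes with a polynomial time algorithm, randomized in our case.

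Fewer than $r$ seeds activate nothing else, so $m(G,r)\ge r$. The threshold for equality, which has a separate proof in \cite{FKR}, is a special case of Theorem~\ref{thm:main}.

\begin{corollary}[{first part of \cite[Theorem 1.2]{FKR}}]\label{cor:threshold}
Let $p_0=(n\ln^{r-1}n)^{-1/r}$ and $G\sim G(n,p)$. There are constants $0<c_1<c_2$, depending on $r$, such that w.h.p.\ $m(G,r)>r$ if $p\le c_1p_0$, and w.h.p.\ $m(G,r)=r$ if $p\ge c_2p_0$.
\end{corollary}

\subsection{Related work}

The process goes back to Chalupa, Leath and Reich \cite{CLR}. Janson, {\L}uczak, Turova and Vallier \cite{JLTV}, building on Scalia-Tomba \cite{ST}, analyzed it on $G(n,p)$ by exposing one active vertex at a time. They showed that for seeds chosen independently of the graph the critical number is of order $T$. Kang and Makai \cite{KM} later gave a simpler proof of the supercritical case.

For optimally chosen seeds and $r=2$, Coja-Oghlan, Feige, Krivelevich and Reichman \cite{CFKR} determined $m(G,2)$ up to a factor $\log\log d$ in a narrower range of $d$. This factor was removed in \cite{FKR}. The upper bound there runs $\log\log d$ rounds, each with its own parameters and a count of the large components of a subcritical random graph. It then applies the theorem of \cite{JLTV} and an expansion lemma. The case $r=2$ is given in full, and the changes for $r>2$ are sketched. Angel and Kolesnik located the sharp threshold for $m(G,r)=r$ in \cite{AK1}, and improved the constant in the lower bound on $m(G,r)$ in \cite{AK2}. We know of no proof of the upper bound in Theorem~\ref{thm:FKR} other than that of \cite{FKR}.

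We use none of these results, but we do use several earlier ideas.
\begin{itemize}
\item One seed activates a whole connected set of vertices that each have $r-1$ active neighbors. This is the mechanism of \cite{CFKR,FKR}.
\item Greedy growth one vertex at a time, with failed attempts discarded, appears in Lemmas 2.1 and 3.3 of the arXiv version of \cite{FKR}. The second of these multiplies step probabilities that increase with time, and is the closest precursor of our argument. A related time-varying branching process, with survival probability $e^{-\Theta(T)}$, is studied in \cite{AK1}.
\item Estimating such a product by a convergent integral is familiar from bootstrap percolation on lattices \cite{AL}. Splitting a random graph into independent layers is the standard sprinkling technique.
\item Our lower bound is the edge count of \cite{FKR}, included for completeness.
\end{itemize}
What we add is to treat the whole construction as one path, cut in advance into blocks of comparable success probability. This replaces both the rounds and the component counts. The path runs far past the critical size $T$, which removes the need for \cite{JLTV}.

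\subsection{Overview of proof techniques}

We look for a path $v_1,v_2,\ldots$ in which $v_t$ is adjacent to $v_{t-1}$ and to $r-1$ earlier vertices. A greedy search finds $v_t$ with probability about $1-\exp(-c(t/T)^{r-1})$. These probabilities approach $1$ quickly once $t$ exceeds $T$, and their product is $e^{-O(T)}$.

That is too small for a single try. So we allow the path to break at certain positions, and pay one seed for each break. We place the breaks so that every block between them succeeds with probability at least $1/M$, where $M$ is a small power of $d$. This takes $r+O(T/\ln M)$ blocks, which is the bound we want. Each block is retried on fresh vertices until it succeeds, and on average this uses up only $o(n)$ vertices. Two rounds of the activation process then reach almost every vertex.

\subsection{Preliminaries and notation}

The vertex set of $G$ is $[n]=\{1,\ldots,n\}$. Implied constants depend only on $r$, and $n$, hence also $d$, is assumed large. We use the bounds $(k/j)^j\le\binom kj\le(ek/j)^j$. The first shows that for integers $1\le j\le k$ with $k\rho\le1/2$,
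\begin{equation}\label{eq:bin}
\Pr[\Bin(k,\rho)\ge j]\ge\binom kj\rho^j(1-\rho)^k\ge\frac12\left(\frac{k\rho}j\right)^j.
\end{equation}

\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, starting with the upper bound. Section~\ref{sec:threshold} deduces Corollary~\ref{cor:threshold}, and Section~\ref{sec:concl} contains closing remarks.

\section{$m(G,r)$ in random graphs}\label{sec:main}

In this section $1\ll d\le n^{(r-1)/r}$, so that $T\ge1$. Note also that $n/T\le d^2$.

\subsection{Upper bound}

Write $G=G_1\cup G_2\cup G_3$ with independent $G_i\sim G(n,\rho)$, where $(1-\rho)^3=1-p$. Then $p/3\le\rho\le p$. Set
$$M=d^{\frac1{6r}},\qquad N=\left\lceil\frac n{dM^2}\right\rceil,\qquad h=\left\lfloor\frac n2\right\rfloor.$$
Since $n/(dM^2)=Td^{\frac1{r-1}-\frac1{3r}}\to\infty$, we have
\begin{equation}\label{eq:N}
r<N\le\frac{2n}{dM^2}\qquad\mbox{and}\qquad\frac1{3M^2}\le N\rho\le\frac12.
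\end{equation}
Our path will have $N$ vertices. The chance of finding its $t$-th vertex will be
$$q_t:=1-\big(1-\rho\Pr[\Bin(t-2,\rho)\ge r-1]\big)^h\qquad(r<t\le N),$$
and we put $q_t:=0$ for $t\le r$. The first lemma, which is deterministic, decides where the seeds go.

\begin{lemma}\label{lem:blocks}
The set $[N]$ can be partitioned into $r+O(T/\ln d)$ intervals, called \emph{blocks}, so that every block $[a,b]$ satisfies $\prod_{a<t\le b}q_t\ge1/M$. (An empty product equals $1$.)
\end{lemma}

\begin{proof}
Let $K=54(r+1)T$. For $r<t\le N$ we have $\frac{t-2}{r-1}\ge\frac t{r+1}$, so \eqref{eq:bin} and $np^r=T^{-(r-1)}$ give
$$h\rho\Pr[\Bin(t-2,\rho)\ge r-1]\ge\frac n3\cdot\frac p3\cdot\frac12\left(\frac{tp}{3(r+1)}\right)^{r-1}\ge\left(\frac tK\right)^{r-1}.$$
Thus $\ln(1/q_t)\le f(t/K)$, where $f(x)=-\ln(1-e^{-x^{r-1}})$. The function $f$ is positive and decreasing. It is integrable on $(0,\infty)$, being $O(\ln(1/x))$ near $0$ and $O(e^{-x})$ near $\infty$. Hence
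\begin{equation}\label{eq:sum}
\sum_{r<t\le N}\ln\frac1{q_t}\le K\int_0^\infty f(x)\,dx=O(T).
\end{equation}

Form the blocks from left to right, making each as long as the required inequality permits. Each of $1,\ldots,r$ starts a block. Let $a_0=r$, and let $a_1<\cdots<a_k$ be the remaining starting points. By maximality, $\sum_{a_{j-1}<t\le a_j}\ln(1/q_t)>\ln M$ for $j=1,\ldots,k$. So \eqref{eq:sum} gives $k=O(T/\ln M)=O(T/\ln d)$.
\end{proof}

Next we fill the blocks with vertices.

\begin{lemma}\label{lem:path}
W.h.p.\ some set of $r+O(T/\ln d)$ seeds activates at least $N$ vertices in $G_1\cup G_2$.
\end{lemma}

\begin{proof}
So as never to run out of vertices, extend $G_1$ and $G_2$ to independent random graphs on all positive integers, still with edge probability $\rho$. We will see that w.h.p.\ the extra vertices are never examined. All vertices start out \emph{fresh}. Some become \emph{spent}, and they remain spent forever.

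We choose $v_1,\ldots,v_N$ block by block, from left to right. An \emph{attempt} at the block $[a,b]$ consists of the following steps.

\smallskip
\noindent\emph{Step $a$.} Let $v_a$ be the smallest fresh vertex, and declare it spent.

\smallskip
\noindent\emph{Step $t$, for $t=a+1,\ldots,b$ (a search from $v_{t-1}$).} Let $W$ consist of the $h$ smallest fresh vertices. Expose the $G_1$-edges between $v_{t-1}$ and $W$. Declare each neighbor so found spent, and expose its $G_2$-edges to $v_1,\ldots,v_{t-2}$. Let $v_t$ be the smallest of these neighbors that has at least $r-1$ such edges. If there is none, erase $v_a,\ldots,v_{t-1}$ and begin a new attempt at the same block.

\smallskip
When all blocks are filled, take the first vertex of each as a seed. Every other $v_t$ has at least $r$ neighbors among $v_1,\ldots,v_{t-1}$ in $G_1\cup G_2$, so the seeds activate all of $v_1,\ldots,v_N$. It remains to show that w.h.p.\ the procedure stays inside $[n]$.

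No search examines a pair that was exposed earlier in the same graph. For $G_2$, this is because only pairs of spent vertices have been exposed. For $G_1$, every exposed pair contains a vertex from which a search was made. No search has been made from a vertex of $W$, as these are fresh. Nor has one been made from $v_{t-1}$, which was chosen in the preceding step.

Consequently, whatever the past, the search in step $t$ succeeds with probability $q_t$, and each step spends at most $\max\{1,h\rho\}\le d$ vertices in expectation. By Lemma~\ref{lem:blocks}, each attempt succeeds with probability at least $1/M$, whatever the past. So a block needs at most $M$ attempts in expectation, and the expected total number of steps is at most $MN$. By \eqref{eq:N}, the expected number of spent vertices is therefore at most
$$dMN\le\frac{2n}M=o(n).$$
By Markov's inequality, w.h.p.\ at most $n/2$ vertices are ever spent. In that case the $h$ smallest fresh vertices always lie in $[n]$.
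\end{proof}

The third graph finishes the job.

\begin{lemma}\label{lem:finish}
Let $A\subseteq[n]$ be a fixed set of size $N$. W.h.p.\ $A$ activates all but at most $n/d^3$ vertices in $G_3$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices outside $A$ with at least $r$ neighbors in $A$. Its size is binomial, and by \eqref{eq:bin} and \eqref{eq:N} its mean is $\Omega(nM^{-2r})=\Omega(nd^{-1/3})$. By Chebyshev's inequality, w.h.p.\ $|B|\ge n/\sqrt d$.

Condition on such a $B$, and split it into $r$ parts of size at least $|B|/(2r)$. The edges between $B$ and $[n]\setminus(A\cup B)$ are still unexposed. A vertex outside $A\cup B$ is activated if it has a neighbor in every part. This fails with probability at most
$$re^{-\rho|B|/(2r)}\le re^{-\sqrt d/(6r)}=o(d^{-3}).$$
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
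The seeds of Lemma~\ref{lem:path} activate a set $A$ of size $N$ that is chosen independently of $G_3$. By Lemma~\ref{lem:finish}, w.h.p.\ they leave at most $n/d^3\le T/d$ vertices of $G$ inactive. Adding these to the seeds gives a contagious set of size $r+O(T/\ln d)$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $s=\lfloor T/(400\ln d)\rfloor$. We show that $\Pr[m(G,r)\le s]\le d^{-3}$. This is trivial if $s=0$, so assume $s\ge1$ and put $t=\lceil6s\ln d\rceil$. Then
$$s\le t\le\frac{7T}{400}\le\frac T{e^4}\qquad\mbox{and}\qquad\frac{en}s\le800e\,d^2\ln d\le d^3.$$
If $m(G,r)\le s$, there is a contagious set of size exactly $s$. Together with the first $t$ other vertices that it activates (breaking ties arbitrarily), it spans at least $rt$ edges, out of $\binom{s+t}2\le2t^2$ pairs. The probability that such a configuration exists is at most
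$$\binom ns\binom nt\binom{2t^2}{rt}p^{rt}\le d^{3s}\left(\frac{en}t(etp)^r\right)^t=d^{3s}\left(e^{r+1}\left(\frac tT\right)^{r-1}\right)^t.$$
As $e^{r+1}(t/T)^{r-1}\le e^{5-3r}\le e^{-1}$, this is at most $d^{3s}e^{-t}\le d^{-3s}\le d^{-3}$.
\end{proof}

\section{The asymptotic threshold for $m(G,r)=r$}\label{sec:threshold}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Adding edges cannot increase $m(G,r)$, so it suffices to consider $p=cp_0$ with $c$ constant. Then $T=c^{-r/(r-1)}\ln n$ and $\ln d=(1+o(1))\frac{r-1}r\ln n$. So Theorem~\ref{thm:main} applies, and
$$\frac T{\ln d}\to\frac r{r-1}\,c^{-\frac r{r-1}}.$$
For small $c$, the lower bound in Theorem~\ref{thm:main} exceeds $r$. For large $c$, the upper bound is less than $r+1$, which forces $m(G,r)=r$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The proof of the upper bound is an algorithm. Given $G$, sample $(G_1,G_2,G_3)$ from its conditional distribution, independently for each edge. Run the procedure of Lemma~\ref{lem:path}, giving up if more than $n/2$ vertices are spent, and finally add the vertices that the chosen seeds fail to activate. Every attempt spends a vertex, and so does every successful search, so the procedure takes $O(n)$ steps.

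Theorem 1.2 of \cite{FKR} also bounds the number of generations that a contagious set of size $r$ needs near the threshold. Our construction activates a long path one vertex at a time, and we do not recover that statement. We have also made no effort to optimize constants. In particular, we do not address whether the lower bound of \cite{AK2} is asymptotically sharp.

\end{document}
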